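\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\noeth}{noeth}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\PP{{\mathcal P}}
\def\T{{\mathcal T}}
\def\Z{{\mathcal Z}}
\def\bbX{\mathbb X}
\def\bbZ{\mathbb Z}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}
\def\bfS{\mathbf S}
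\def\la{\lambda}
\def\Si{\Sigma}

\title{The stable derived category via Baer's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Krause's theorem on the stable derived
category of a noetherian scheme, in its general form for locally
noetherian Grothendieck categories. The recollement and the compact
objects of its three terms are obtained from one construction: Baer's
embedding into an injective object, carried out for complexes.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bbX$ be a separated noetherian scheme. Its quasi-coherent sheaves
give rise to three triangulated categories: the derived category, the
homotopy category of complexes of injectives, and the \emph{stable derived
category}, which consists of the acyclic complexes of injectives. Krause
proved that they form a recollement and determined the compact objects
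\cite[Theorem~1.1]{K}. The purpose of this note is a simpler proof.

As in \cite{K}, we may replace $\Qcoh\bbX$ by a locally noetherian
Grothendieck category $\A$. The three categories are then related by the
inclusion $I$ and the canonical functor $Q$,
$$\bfS(\A)\xto{\ I\ }\bfK(\Inj\A)\xto{\ Q\ }\bfD(\A).$$
We write $\noeth\A$ for the noetherian objects of $\A$, and a superscript
$c$ indicates compact objects. Exact functors $\T'\xto{F}\T\xto{G}\T''$
form a \emph{localization sequence} if the kernel of $G$ is the essential
image of $F$, and there are right adjoints with $F_\rho F\cong\Id$ and
$GG_\rho\cong\Id$. They form a \emph{recollement} if there are also left
adjoints with $F_\la F\cong\Id$ and $GG_\la\cong\Id$. A fully faithful
functor is an \emph{equivalence up to direct factors} if each object of its
target is a direct factor of an object in its image.

\begin{thm}[Krause]\label{th:main}
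Suppose that the locally noetherian Grothendieck category $\A$ has a
compactly generated derived category.
\begin{enumerate}
\item The functors $I$ and $Q$ form a recollement.
\item The category $\bfK(\Inj\A)$ is compactly generated, and $Q$ restricts
to an equivalence $\bfK^c(\Inj\A)\to\bfD^b(\noeth\A)$.
\item The functors $Q_\la$ and $I_\la$ form a localization sequence, the
category $\bfS(\A)$ is compactly generated, and $I_\la Q_\rho$ induces an
equivalence up to direct factors
$$\bfD^b(\noeth\A)/\bfD^c(\A)\lto\bfS^c(\A).$$
\end{enumerate}
\end{thm}

\begin{cor}\label{co:products}
Under the same hypothesis, the acyclic complexes of injectives are closed
under products.
\end{cor}

The theorem for schemes is the case $\A=\Qcoh\bbX$. This category is
locally noetherian with $\noeth\A=\coh\bbX$ \cite[Chapter~VI]{Ga}. Its
derived category is compactly generated, and the compact objects are the
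perfect complexes \cite[\S\S1--2]{N96}. We take these facts about $\bbX$
from the literature, as \cite{K} does.

Here is the idea of the proof. Call a complex \emph{finite} if it is
bounded and has noetherian components. For a class $\C$ of complexes, let
$\C^\perp$ be the full subcategory of $\bfK(\Inj\A)$ whose objects receive
only null homotopic maps from $\C$. Four classes will occur.
\begin{center}
\smallskip
\begin{tabular}{cll}
$\C$ & members & $\C^\perp$\\ \hline
$\F$ & all finite complexes & $0$\\
$\Z$ & finite complexes which are acyclic & $\bfK(\Inj\A)$\\
$\PP$ & finite complexes which are compact in $\bfD(\A)$ & $\bfS(\A)$\\
$\E$ & acyclic complexes with noetherian components & $\simeq\bfD(\A)$
\end{tabular}
\smallskip
\end{center}
In each case, Baer's construction embeds a complex $X$ into a complex $LX$
in $\C^\perp$, and $L$ is left adjoint to the inclusion. Two observations
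then carry the proof. The first is that a complex of injectives is the
union of its bounded below truncations, which gives the second and third
rows of the table. The second is that, in these two rows, $LN$ for finite
$N$ is the directed union of the finite complexes $N\subseteq N'\subseteq
LN$ with $N'/N\in\C$. So a map from a finite complex $M$ to $LN$ is a
fraction $M\to N'\leftarrow N$, and this identifies the Verdier quotient.

Let us compare this with the earlier proofs. The one in \cite{K} uses Brown
representability and its dual, Neeman's description of compact objects, a
theorem of Rentschler, repeated d\'evissage to construct $Q_\la$, a
comparison of $Q_\la$ with $Q_\rho$, and the localization theorem of
\cite{N92}. Hrbek and Pavon \cite{HP} extend that approach to locally
coherent categories. A second approach uses cotorsion pairs and model
structures. It assumes that $\A$ has generators which are projective
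\cite{Be}, of finite projective dimension \cite{St,Gi}, or flat \cite{EG},
and the flat case relies on a periodicity theorem for cotorsion sheaves.
Our proof shares its basic construction with the second approach. But it
needs no special generators, and it invokes none of the results just
listed. Its only inputs are the elementary facts recalled at the beginning
of Sections~\ref{se:emb} and~\ref{se:der}.

The functor $L$ is constructed in Section~\ref{se:emb}, and
Section~\ref{se:comp} describes the compact objects of $\C^\perp$. Part (2)
of the theorem follows in Section~\ref{se:der}, and parts (1) and (3) in
Section~\ref{se:rec}. The origins of the individual arguments are recorded
at the end.

\section{An embedding of complexes}\label{se:emb}

From now on, $\A$ is a locally noetherian Grothendieck category, and
$[X,Y]$ stands for $\Hom_{\bfK(\A)}(X,Y)$. In this section we construct the
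functor $L$.

We use the following facts \cite[Chapter~V]{Ste}. The noetherian objects
form an essentially small Serre subcategory. Each object is the directed
union of its noetherian subobjects, and a noetherian subobject of a
directed union lies in one of its terms. By Baer's criterion, an object $E$
is injective if every map $A'\to E$ extends to $A$, for all noetherian
objects $A'\subseteq A$. In particular, coproducts of injectives are
injective.

It follows that each complex $X$ is the directed union of its finite
subcomplexes, that each finite subcomplex of a quotient of $X$ is the image
of one of them, and that $[M,-]$ preserves coproducts for finite $M$. If
$X$ is the union of subcomplexes $X_0\subseteq X_1\subseteq\cdots$, then
there is an exact sequence
\begin{equation}\label{eq:tel}
0\lto\coprod_nX_n\xto{\ 1-\mathrm{shift}\ }\coprod_nX_n\lto X\lto 0.
\end{equation}
Recall also that an adjoint of an exact functor between triangulated
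categories is exact \cite[Lemma~5.3.6]{N01}.

\begin{defn}
A class $\C$ of complexes with noetherian components is \emph{admissible}
if it is closed under isomorphisms of complexes and under $\Si^{\pm1}$, and
contains the contractible finite complexes. A \emph{$\C$-filtration} of
length $\tau$ of a complex $W$ is a chain of subcomplexes
$(W_\alpha)_{\alpha\leq\tau}$, with unions at limit ordinals, such that
$W_0=0$, $W_\tau=W$, and each $W_{\alpha+1}/W_\alpha$ is a coproduct of
members of $\C$.
\end{defn}

The four classes from the introduction are admissible.

\begin{lem}\label{le:filt}
If $W$ has a $\C$-filtration and $Y$ belongs to $\C^\perp$, then $[W,Y]=0$.
\end{lem}
\begin{proof}
Given a chain map $f\colon W\to Y$, we construct compatible null homotopies
$h_\alpha$ of its restrictions to the $W_\alpha$. Since $Y$ has injective
components, $h_\alpha$ extends to a graded map $h$ on $W_{\alpha+1}$. Then
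$f-dh-hd$ induces a chain map $W_{\alpha+1}/W_\alpha\to Y$. This has a null
homotopy, and adding it to $h$ gives $h_{\alpha+1}$. At limit ordinals we
take the union.
\end{proof}

\begin{lem}\label{le:two}
Every complex in $\F^\perp$ is contractible. If $Y$ belongs to $\E^\perp$,
then $[W,Y]=0$ for every acyclic complex $W$.
\end{lem}
\begin{proof}
A non-zero complex has a non-zero finite subcomplex. Passing to the
quotient and iterating transfinitely, we obtain an $\F$-filtration of any
complex. Thus $[Y,Y]=0$ for $Y$ in $\F^\perp$, by Lemma~\ref{le:filt}.

Similarly, a non-zero acyclic complex $W$ has a non-zero subcomplex $C$ in
$\E$. Indeed, choose $n$ and a noetherian object $0\neq C^n\subseteq Z^nW$.
Put $C^p=0$ for $p>n$, and for $p\leq n$ choose successively a noetherian
object $C^{p-1}\subseteq W^{p-1}$ with $d(C^{p-1})=C^p\cap Z^pW$. The
quotient $W/C$ is acyclic, and so is the union of a chain of acyclic
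subcomplexes. Iteration therefore gives an $\E$-filtration of $W$, and
Lemma~\ref{le:filt} applies.
\end{proof}

\begin{prop}\label{pr:baer}
Let $\C$ be admissible. Put $\tau=\omega$ if $\C\subseteq\F$, and
$\tau=\omega_1$ otherwise.
\begin{enumerate}
\item Every complex $X$ is a subcomplex of a complex $LX=L_\C X$ in
$\C^\perp$ such that $LX/X$ has a $\C$-filtration of length $\tau$.
\item This defines a left adjoint $L\colon\bfK(\A)\to\C^\perp$ of the
inclusion. It takes short exact sequences of complexes functorially to
exact triangles.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $cU$ for the cone of the identity of $U$, and consider the
inclusions $U\subseteq V$ of the following two kinds:
$$C\subseteq cC\quad(C\in\C),\qquad\quad
\Si^ncA'\subseteq\Si^ncA\quad(A'\subseteq A\text{ noetherian},\ n\in\bbZ).$$
Up to isomorphism they form a set, and $V/U$ always belongs to $\C$.
Suppose $Y$ is a complex such that every chain map $U\to Y$ extends to $V$.
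Then $[C,Y]=0$ for all $C\in\C$, by the first kind. Chain maps
$\Si^ncA\to Y$ correspond to maps $A\to Y^{-n-1}$, so the second kind and
Baer's criterion show that $Y$ has injective components. Thus $Y$ belongs
to $\C^\perp$.

Put $X_0=X$. Let $X_{\alpha+1}$ be the pushout of
$X_\alpha\leftarrow\coprod U\to\coprod V$, where the coproducts run over
all our inclusions and all chain maps $U\to X_\alpha$. Then
$X_\alpha\subseteq X_{\alpha+1}$ with quotient $\coprod V/U$. Take unions
at limit ordinals, and put $LX=X_\tau$. Each $U$ has noetherian components,
and fewer than $\tau$ of them are non-zero. So a chain map $U\to LX$ lands
in some $X_\alpha$ with $\alpha<\tau$, and it extends to $V\to
X_{\alpha+1}$.

(2) Let $Y$ be in $\C^\perp$. Since $Y$ has injective components, the total
Hom complex $\mathcal{H}om(-,Y)$ is exact in its argument. Thus every short
exact sequence of complexes induces a long exact sequence for
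$[-,\Si^*Y]$. Now Lemma~\ref{le:filt} shows that $[LX,Y]\to[X,Y]$ is
bijective, so $L$ is a left adjoint.

An exact sequence $0\to X'\xto{f}X\to X''\to0$ functorially yields an exact
sequence $0\to cX'\to\Cone f\to X''\to0$. As $cX'$ is contractible, we get
$[X'',Y]\cong[\Cone f,Y]$. Hence $L\Cone f\to LX''$ is invertible, and we
obtain the triangle $LX'\to LX\to LX''\to\Si LX'$.
\end{proof}

In particular, $\C^\perp$ has coproducts, and $L\colon\bfK(\A)\to\C^\perp$
preserves coproducts.

\section{The compact objects}\label{se:comp}

We keep an admissible class $\C$ and its functor $L$. In this section we
describe the compact objects of $\C^\perp$ in terms of finite complexes.

\begin{lem}\label{le:factor}
Every compact object $X$ of $\C^\perp$ is a direct factor of $LM$ for some
finite complex $M$.
\end{lem}
\begin{proof}
For a complex $W$, put
$$T(W)=\coprod_{n\in\bbZ}[X,\Si^nLW]\qquad\text{and}\qquad
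T'(W)=\varinjlim_{M\subseteq W}T(M),$$
where $M$ runs through the finite subcomplexes. The functor $T$ preserves
coproducts and takes short exact sequences to long exact sequences. The
functor $T'$ inherits both properties. For the second one, write
$0\to W'\to W\to W''\to0$ as the directed union of the sequences
$0\to M\cap W'\to M\to M/(M\cap W')\to0$. Their end terms run through all
finite subcomplexes of $W'$ and $W''$.

Consider the complexes $W$ for which $T'(W)\to T(W)$ is bijective. This
class contains $\F$ and is closed under coproducts. By the five lemma, it
contains all terms of a short exact sequence once it contains two. By
induction and \eqref{eq:tel}, it contains every complex with an
$\F$-filtration of length $\omega$.

Now take $W=E/\Si^{-1}X$, where $E=L_\F\Si^{-1}X$. It has such a
filtration. The complex $E$ is contractible by Lemma~\ref{le:two}, so
$X\cong LX\cong LW$. This isomorphism is an element of $T(W)=T'(W)$, and it
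therefore factors through some $LM$.
\end{proof}

For the rest of this section, let $\C$ be a thick subcategory of
$\bfD^b(\noeth\A)$, regarded as a class of finite complexes. It is
admissible and closed under extensions. Given a finite complex $N$, we call
a finite subcomplex $N'$ of $LN$ \emph{good} if $N\subseteq N'$ and
$N'/N\in\C$. The inclusion $N\to N'$ is then invertible in
$\bfD^b(\noeth\A)/\C$.

\begin{lem}\label{le:good}
Every finite subcomplex of $LN$ is contained in a good one.
\end{lem}
\begin{proof}
Let $N=N_0\subseteq N_1\subseteq\cdots$ be the chain with union $LN$ from
Proposition~\ref{pr:baer}. We show by induction that each finite subcomplex
of $N_n$ lies in a good complex contained in $N_n$. For $n=0$ take $N$. Let
$F\subseteq N_{n+1}$ be finite. Its image in the coproduct $N_{n+1}/N_n$
lies in a finite subcoproduct $C\in\C$, and after enlarging $F$ it equals
$C$. Choose a good complex $N'$ with $F\cap N_n\subseteq N'\subseteq N_n$.
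Then
$$(N'+F)/N'\cong F/(F\cap N')=F/(F\cap N_n)\cong C,$$
so $N'+F$ is good.
\end{proof}

\begin{prop}\label{pr:quot}
The category $\C^\perp$ is compactly generated, and $L$ induces an
equivalence up to direct factors
$\bfD^b(\noeth\A)/\C\to(\C^\perp)^c$.
\end{prop}
\begin{proof}
Since $\C$ consists of finite complexes, $\C^\perp$ is closed under
coproducts in $\bfK(\A)$. We have $[LM,-]\cong[M,-]$ on $\C^\perp$. So the
objects $LM$ with $M$ finite are compact, and they generate because
$\F^\perp=0$. The functor $L$ annihilates $\C$ and therefore induces a
functor on $\bfK^b(\noeth\A)/\C=\bfD^b(\noeth\A)/\C$. By
Lemma~\ref{le:factor}, it remains to show that this functor is fully
faithful. Let $M$ and $N$ be finite.

A chain map $\phi\colon LM\to LN$ restricts to a map $f\colon M\to N'$ with
$N'$ good, by Lemma~\ref{le:good}. Let $s\colon N\to N'$ be the inclusion,
and let $j\colon LN'\to LN$ be adjoint to $N'\subseteq LN$. Adjointness
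gives $j\circ Ls=\id$ and $j\circ Lf=\phi$. Thus $\phi$ is the image of the
fraction $s^{-1}f$, and the functor is full.

Every map in the quotient is a fraction, so for faithfulness it suffices to
consider a chain map $f\colon M\to N$ with $Lf=0$. The composite $M\to N\to
LN$ has a null homotopy, and by Lemma~\ref{le:good} this takes values in a
good complex $N'$. Hence $M\to N\to N'$ is null homotopic, and $f$ vanishes
in the quotient.
\end{proof}

\section{The passage to the derived category}\label{se:der}

In this section we treat the classes $\Z$ and $\E$. Compact generation of
$\bfD(\A)$ is not yet assumed.

We use three standard facts. First, the functor $\bfK(\A)\to\bfD(\A)$
preserves coproducts \cite[\S1]{BN}. Second, the map
$[X,Y]\to\Hom_{\bfD(\A)}(X,Y)$ is bijective if $[W,Y]=0$ for all acyclic
$W$, for instance if $Y$ is a bounded below complex of injectives \cite{V}.
Third, $\bfD^b(\noeth\A)$ identifies with the full subcategory of
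$\bfD(\A)$ given by the complexes with noetherian total cohomology
\cite[Proposition~III.2.4.1]{V}. In particular, it is closed under direct
factors in $\bfD(\A)$.

\begin{lem}\label{le:trunc}
Let $P$ be a bounded below complex which is compact in $\bfD(\A)$, and let
$Y$ be any complex of injectives. Then $[P,Y]\to\Hom_{\bfD(\A)}(P,Y)$ is
bijective. In particular, $[P,Y]=0$ if $P$ is bounded below and acyclic.
\end{lem}
\begin{proof}
Let $Y_n\subseteq Y$ be the subcomplex formed by the components of degree
at least $-n$. Then
$$[P,Y]\cong\varinjlim_n\,[P,Y_n]\cong\varinjlim_n\Hom_{\bfD(\A)}(P,Y_n)
\cong\Hom_{\bfD(\A)}(P,Y).$$
The first isomorphism holds because $P$ is bounded below, and the second
because $Y_n$ is. For the third, apply $\Hom_{\bfD(\A)}(P,-)$ to the
triangle given by \eqref{eq:tel}, and use that $P$ is compact.
\end{proof}

We can now prove part (2) of Theorem~\ref{th:main}.

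\begin{prop}\label{pr:inj}
The category $\bfK(\Inj\A)$ is compactly generated, and $Q$ restricts to an
equivalence $\bfK^c(\Inj\A)\to\bfD^b(\noeth\A)$.
\end{prop}
\begin{proof}
We have $\bfK(\Inj\A)=\Z^\perp$ by Lemma~\ref{le:trunc}. By
Proposition~\ref{pr:quot}, this category is compactly generated, and
$L_\Z\colon\bfD^b(\noeth\A)\to\bfK^c(\Inj\A)$ is an equivalence up to
direct factors. The quotient $L_\Z M/M$ is acyclic, so $QL_\Z$ is
isomorphic to the inclusion of $\bfD^b(\noeth\A)$ into $\bfD(\A)$. Hence
$Q$ is fully faithful on the objects $L_\Z M$ and on their direct factors,
with essential image $\bfD^b(\noeth\A)$.
\end{proof}

Next we put $R=L_\E$. The inclusion $X\to RX$ is a quasi-isomorphism, since
its cokernel has an $\E$-filtration.

\begin{prop}\label{pr:right}
The functor $Q$ restricts to an equivalence $\E^\perp\to\bfD(\A)$, and the
quasi-inverse $X\mapsto RX$ is a right adjoint $Q_\rho$ of $Q$. Moreover,
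$\bfD^c(\A)\subseteq\bfD^b(\noeth\A)$.
\end{prop}
\begin{proof}
Lemma~\ref{le:two} gives $[X,Y]\cong\Hom_{\bfD(\A)}(X,Y)$ for all complexes
$X$ and all $Y$ in $\E^\perp$. Together with the quasi-isomorphisms $X\to
RX$, this proves the first assertion. Lemma~\ref{le:factor} then shows that
each compact object of $\bfD(\A)$ is a direct factor of a finite complex.
\end{proof}

\section{The recollement}\label{se:rec}

Suppose now that $\bfD(\A)$ is compactly generated. By
Proposition~\ref{pr:right}, each of its compact objects is isomorphic to a
member of $\PP$. So Lemma~\ref{le:trunc} shows that a complex of injectives
belongs to $\PP^\perp$ if and only if it vanishes in $\bfD(\A)$. Thus
\begin{equation}\label{eq:S}
\bfS(\A)=\PP^\perp.
\end{equation}
Corollary~\ref{co:products} is immediate. We put $L=L_\PP$ and prove parts
(1) and (3) of Theorem~\ref{th:main}.

\begin{prop}\label{pr:rec}
The functors $I$ and $Q$ form a recollement, and $Q_\la$ and $I_\la$ form a
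localization sequence.
\end{prop}
\begin{proof}
We have constructed $Q_\rho$, and $L$ restricts to a left adjoint $I_\la$
by \eqref{eq:S}. The other two adjoints are obtained formally. For $Y$ in
$\bfK(\Inj\A)$, choose exact triangles
$$Y'\to Y\to RY\to\Si Y'\qquad\text{and}\qquad Y''\to Y\to LY\to\Si Y''$$
in $\bfK(\Inj\A)$. Then $Y'$ is acyclic, and $[W,Y']\cong[W,Y]$ for all $W$
in $\bfS(\A)$, by Lemma~\ref{le:two}. So $I_\rho Y=Y'$ defines a right
adjoint of $I$.

Let $\K$ be the kernel of $I_\la$. An object $X$ of $\K$ has no non-zero
maps to $\bfS(\A)$, so the first triangle gives
\begin{equation}\label{eq:left}
[X,Y]\cong[X,RY]\cong\Hom_{\bfD(\A)}(QX,QY).
\end{equation}
The second triangle shows that $Y''\in\K$ and $QY''\cong QY$. Since $Q$ is
essentially surjective, it restricts to an equivalence $\K\to\bfD(\A)$. By
\eqref{eq:left}, a quasi-inverse is a left adjoint $Q_\la$ of $Q$.

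The functors $I$, $Q_\la$ and $Q_\rho$ are fully faithful. The essential
images of $I$ and $Q_\la$ are the kernels of $Q$ and $I_\la$ respectively.
Both assertions follow.
\end{proof}

\begin{prop}\label{pr:stable}
The category $\bfS(\A)$ is compactly generated, and $I_\la Q_\rho$ induces
an equivalence up to direct factors
$\bfD^b(\noeth\A)/\bfD^c(\A)\to\bfS^c(\A)$.
\end{prop}
\begin{proof}
With $L$ in place of $I_\la Q_\rho$, this is Proposition~\ref{pr:quot} for
$\C=\PP$. So it suffices to show that the natural map $LM\to LRM=I_\la
Q_\rho M$ is invertible for finite $M$. A bounded below injective
resolution $M\to J$ has its target in $\E^\perp$, and is therefore
isomorphic to $M\to RM$ in $\bfK(\A)$. Its cone is bounded below and
acyclic, so $L$ annihilates it by Lemma~\ref{le:trunc}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{rem}
The same argument yields the recollement for \emph{every} Grothendieck
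category $\A$ whose derived category is compactly generated. The locally
coherent case is due to Hrbek and Pavon \cite{HP}.

For any complex $P$, the chain map $P\to\coprod_n\Si^{-n}(P^n/dP^{n-1})$
induces a monomorphism in cohomology. So compact objects have bounded
cohomology, and there is a set $\PP$ of bounded below compact generators
which is closed under shifts. Lemma~\ref{le:trunc} does not use the
noetherian hypothesis, and \eqref{eq:S} follows. Now carry out the
construction of Proposition~\ref{pr:baer} with the inclusions $P\subseteq
cP$ for $P\in\PP$ and $\Si^ncA'\subseteq\Si^ncG$, where $A'$ runs through
the subobjects of a generator $G$. For $\tau$ take an infinite regular
cardinal which exceeds the number of subcomplexes of each source $U$. The
quotients $V/U$ lie in $\PP$ or are contractible, so we obtain $I_\la$ as
before. For $R$ use that every complex admits a quasi-isomorphism to a
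K-injective complex of injectives \cite[Tag~079P]{SP}. The proof of
Proposition~\ref{pr:rec} is unchanged.
\end{rem}

\subsection*{Historical remarks}
The construction in Proposition~\ref{pr:baer} goes back to Baer \cite{Ba}
and Grothendieck \cite{Gr}, and is now called the small object argument.
Lemma~\ref{le:filt} is a form of Eklof's lemma, and the two are combined as
in the work of Eklof and Trlifaj \cite{ET}. This method has been applied to
complexes of injectives in \cite{Be,BGH,St,Gi,EG}. Our two kinds of
inclusions are those of \cite[Theorem~4.1]{EG}, except that generators of
$\A$ are replaced by complexes which generate $\bfD(\A)$. Filtrations of
acyclic complexes as in Lemma~\ref{le:two} are a known route to K-injective
resolutions; see \cite[\S8]{PS}.

Proposition~\ref{pr:quot} is an instance of Neeman's localization theorem
\cite{N92}, whose proof also proceeds by induction along a tower of cells.
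Here the induction takes place among subcomplexes, and Lemma~\ref{le:good}
is an easy case of an idea of Hill \cite{Hi}. The comparison of $T'$ with
$T$ in Lemma~\ref{le:factor} is modelled on the extension of homology
theories from compact objects \cite[\S2.3]{HPS}. Ma and Yang \cite{MY}
obtain compact generators from embeddings like $M\subseteq LM$, for
diagrams of modules, and then appeal to Neeman's theorem.

The acyclic case of Lemma~\ref{le:trunc}, proved by truncation, appears in
the proof of \cite[Lemma~2.1]{K}, and the use of \eqref{eq:tel} follows
\cite{BN}. In \cite{K}, the general case would be a consequence of the
recollement. Proving it first is what makes \eqref{eq:S} available without
any assumption on the generators of $\A$.

\end{document}
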